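# Range functions from nearest points: a short proof of the Barbieri–Hernández–Paternostro theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri, Hernández and Paternostro classified the closed subspaces of $L^2(\mathcal X)$ that are invariant under an action of a countable abelian group, in terms of a Zak transform and measurable range functions. We give a self-contained proof of about one page. It rests on a single distance formula, proved by choosing at each point the nearest of finitely many vectors. The proof needs no decomposition of operators into fibres and no orthogonal complement of an invariant subspace.

## 1. Introduction

### 1.1 The theorem

Let $\Gamma$ be a countable discrete abelian group. Its dual $\Omega=\widehat\Gamma$ is compact and metrizable, with Haar probability measure $m$. Put $X_\gamma(\alpha)=\alpha(\gamma)$.

We keep the hypotheses of [BHP]. The measure space $(\mathcal X,\mu)$ is $\sigma$-finite, and $L^2(\mathcal X)$ is separable. The group acts by measurable maps $\sigma_\gamma$, with $d\mu(\sigma_\gamma x)=j_\gamma(x)\,d\mu(x)$ and $j_\gamma>0$. This gives the unitary representation
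$$\Pi(\gamma)f=j_{-\gamma}^{1/2}\,(f\circ\sigma_{-\gamma}).$$
There is a measurable set $C$ whose images $\sigma_\gamma(C)$ partition $\mathcal X$ up to null sets.

Let $H=L^2(C)$, regarded as the functions in $L^2(\mathcal X)$ that vanish off $C$. Write $|\cdot|$ for its norm, and fix a finite or countable orthonormal basis $(e_k)$. Let $\mathcal L=L^2(\Omega;H)$. The *Zak transform* of [HSWW] is the map $Z:L^2(\mathcal X)\to\mathcal L$ given by
$$Zf(\alpha)=\sum_{\gamma\in\Gamma}X_{-\gamma}(\alpha)\,\mathbf 1_C\,\Pi(\gamma)f .$$
Convergence is checked in §2.2.

A *range function* $J$ assigns a closed subspace $J(\alpha)\subseteq H$ to each $\alpha\in\Omega$. Let $P_J(\alpha)$ be the orthogonal projection onto $J(\alpha)$. Then $J$ is *measurable* if $\alpha\mapsto P_J(\alpha)a$ is measurable for every $a\in H$. Set
$$V_J=\{f\in L^2(\mathcal X): Zf(\alpha)\in J(\alpha)\text{ for a.e. }\alpha\}.$$
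A closed subspace $V$ is *invariant* if $\Pi(\gamma)V\subseteq V$ for all $\gamma$. For a countable (possibly finite) set $\mathcal A\subseteq L^2(\mathcal X)$, put
$$S(\mathcal A)=\overline{\operatorname{span}}\{\Pi(\gamma)\phi:\gamma\in\Gamma,\ \phi\in\mathcal A\}.$$

**Theorem** ([BHP, Theorem 4.3]). *A closed subspace $V\subseteq L^2(\mathcal X)$ is invariant if and only if $V=V_J$ for a measurable range function $J$. If range functions that agree a.e. are identified, then $J\mapsto V_J$ is a bijection from measurable range functions onto invariant subspaces. For countable $\mathcal A$, the range function of $S(\mathcal A)$ is*
$$J(\alpha)=\overline{\operatorname{span}}\{Z\phi(\alpha):\phi\in\mathcal A\}\quad\text{a.e.}$$

### 1.2 Previous proofs

The classification of multiplication-invariant subspaces of vector-valued $L^2$ goes back to Helson [He] and Srinivasan [Sr]; see also [HS]. It was applied to shift-invariant spaces in [BDR, Bo, CP] and put in a general measure-theoretic form by Bownik and Ross [BR, Theorem 2.4]. The proof in [BHP] shows that $Z$ is unitary and then quotes [BR]. Iverson's independent work on subgroups [Iv] does the same.

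The simplest complete proof that I know in the literature is Helson's, in the form given in [Bo, CP, BR] (see also [Sa]). Once the transform is known to be unitary, it has four parts.

1. $V_J$ is closed, by passing to a.e. convergent subsequences [CP, Lemma 3.8].
2. The orthogonal projection onto $V_J$ acts fibre by fibre. This is Helson's projection lemma [CP, Proposition 3.9], and it yields the uniqueness of $J$ [CP, Lemma 3.11].
3. A vector orthogonal to $S(\mathcal A)$ is orthogonal to the generators in almost every fibre, by uniqueness of Fourier coefficients in $L^1$. This yields $S(\mathcal A)=V_J$.
4. $J$ is measurable, by comparing the projection onto $S(\mathcal A)$ with the fibre projections.

Parts 3 and 4 are in the proof of [CP, Theorem 3.10]. Alternatively, one can quote the theorem that operators commuting with all scalar multiplications are decomposable [Di, Part II]. That moves the work into the quoted theorem.

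### 1.3 What is new

The contribution is the proof. We first establish the distance formula (1) below, directly. It gives the conclusions of parts 1, 3 and 4, and also the surjectivity of $Z$. Part 2 is not needed.

Formula (1) is not new as a statement, since it follows from the classical theorem and the projection lemma. The device that proves it, exchanging an infimum and an integral by pasting functions together, comes from the theory of integral functionals; see Hiai–Umegaki [HU] and Rockafellar–Wets [RW, Theorem 14.60]. Testing measurability by distance functions is standard in that theory. Spanning $J$ by the sections $P_J(\cdot)e_k$ is standard for direct integrals [Di]. We borrow these ideas but use no result from those sources. I have not found this route to the range function theorem in the literature.

## 2. The proof

Beyond basic integration and Hilbert space theory, we use two facts about the characters $X_\gamma$.

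- They are orthonormal in $L^2(m)$.
- Their finite linear combinations, the *trigonometric polynomials*, are dense in $L^2(\nu)$ for every finite Borel measure $\nu$ on $\Omega$. Indeed, they are uniformly dense in the continuous functions by Stone–Weierstrass, and the continuous functions are dense in $L^2(\nu)$.

### 2.1 The distance formula

For a countable set $\mathcal F\subseteq\mathcal L$, fix measurable representatives of its elements and put
$$[\mathcal F]=\overline{\operatorname{span}}\{X_\gamma F:\gamma\in\Gamma,\ F\in\mathcal F\},\qquad J_{\mathcal F}(\alpha)=\overline{\operatorname{span}}\{F(\alpha):F\in\mathcal F\}.$$
Other representatives change $J_{\mathcal F}$ only on a null set.

**Lemma.** *For every $G\in\mathcal L$, the function $d(\alpha)=\operatorname{dist}(G(\alpha),J_{\mathcal F}(\alpha))$ is measurable, and*
$$\operatorname{dist}(G,[\mathcal F])^2=\int_\Omega \operatorname{dist}\big(G(\alpha),J_{\mathcal F}(\alpha)\big)^2\,dm(\alpha).\tag{1}$$

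*Proof.* List as $F_1,F_2,\dots$ the finite linear combinations of elements of $\mathcal F$ with coefficients in $\mathbb Q+i\mathbb Q$. For each $\alpha$, the vectors $F_n(\alpha)$ are dense in $J_{\mathcal F}(\alpha)$. Hence
$$d(\alpha)=\inf_n|G(\alpha)-F_n(\alpha)|,\tag{2}$$
so $d$ is measurable.

A finite linear combination $\Phi$ of the functions $X_\gamma F$ has $\Phi(\alpha)\in J_{\mathcal F}(\alpha)$, so $\|G-\Phi\|^2\ge\int d^2\,dm$. Such $\Phi$ are dense in $[\mathcal F]$, which proves "$\ge$" in (1).

For the converse, note that $\mathbf 1_EF_n\in[\mathcal F]$ for every measurable $E\subseteq\Omega$. Indeed, $tF_n\in[\mathcal F]$ for every trigonometric polynomial $t$, and
$$\|\mathbf 1_EF_n-tF_n\|^2=\int|\mathbf 1_E-t|^2\,|F_n|^2\,dm$$
can be made arbitrarily small, because $|F_n|^2dm$ is a finite measure.

Now let $G_N(\alpha)$ be whichever of $F_1(\alpha),\dots,F_N(\alpha)$ is nearest to $G(\alpha)$, with ties going to the smallest index. The set $E_n$ on which index $n$ is chosen is defined by finitely many inequalities between measurable functions. So $G_N=\sum_{n\le N}\mathbf 1_{E_n}F_n$ belongs to $[\mathcal F]$. Therefore
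$$\operatorname{dist}(G,[\mathcal F])^2\le\|G-G_N\|^2=\int\min_{n\le N}|G-F_n|^2\,dm\ \xrightarrow[N\to\infty]{}\ \int d^2\,dm,$$
by (2) and dominated convergence, with majorant $|G-F_1|^2$. ∎

### 2.2 The Zak transform is unitary

For $f\in L^2(\mathcal X)$ put $f_\gamma=\mathbf 1_C\Pi(-\gamma)f\in H$, so that $Zf=\sum_\gamma X_\gamma f_\gamma$. Since $\Pi(\gamma)f_\gamma=\mathbf 1_{\sigma_\gamma(C)}f$, the tiling property gives $\sum_\gamma|f_\gamma|^2=\|f\|^2$. The $X_\gamma$ are orthonormal, so the series converges in $\mathcal L$ and $Z$ is an isometry. From $(\Pi(\eta)f)_\gamma=f_{\gamma-\eta}$ we get
$$Z\Pi(\eta)f=X_\eta Zf.\tag{3}$$

Each $Ze_k$ is the constant function $e_k$. So the closed range of $Z$ contains $[\mathcal E]$, where $\mathcal E$ is the set of these constant functions. As $J_{\mathcal E}\equiv H$, formula (1) gives $[\mathcal E]=\mathcal L$. Thus $Z$ is unitary.

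(In [BHP] the series is summed in $L^2(\Omega)$ for a.e. fixed $x\in C$. The sum is the same: by Parseval and Tonelli, the squared norm on $\Omega\times C$ of a tail of that series is the corresponding tail of $\sum|f_\gamma|^2$.)

### 2.3 Proof of the Theorem

**(a) Generators.** Let $\mathcal A$ be countable and put $J=J_{Z\mathcal A}$. By (3), $ZS(\mathcal A)=[Z\mathcal A]$. So (1) reads
$$\operatorname{dist}(f,S(\mathcal A))^2=\int_\Omega\operatorname{dist}\big(Zf(\alpha),J(\alpha)\big)^2\,dm(\alpha).\tag{4}$$
The left side vanishes exactly when $f\in S(\mathcal A)$, and the right side exactly when $f\in V_J$. Hence $S(\mathcal A)=V_J$.

By the Lemma applied to the constant $G=a$, the function $|P_J(\alpha)a|^2=|a|^2-\operatorname{dist}(a,J(\alpha))^2$ is measurable for each $a\in H$. By polarization, so is every coordinate $\langle P_J(\alpha)a,e_k\rangle$. Hence $J$ is measurable.

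**(b) Every invariant $V$ is a $V_J$.** Take a countable dense subset $\mathcal A$ of $V$. Then $V=S(\mathcal A)$, and (a) applies.

**(c) Every measurable $J$ gives an invariant subspace.** The functions $\alpha\mapsto P_J(\alpha)e_k$ are measurable and bounded, so they lie in $\mathcal L$. Their values at $\alpha$ have closed span $J(\alpha)$. Let $\mathcal A$ be the set of their preimages under $Z$. Then $J=J_{Z\mathcal A}$ a.e. By (a), $V_J=S(\mathcal A)$, which is closed and invariant.

**(d) Uniqueness.** Suppose $V_J=V_K$ with $J,K$ measurable, and take $\mathcal A$ as in (c). Then $\mathcal A\subseteq V_K$. Since $\mathcal A$ is countable, outside one null set we have $Z\phi(\alpha)\in K(\alpha)$ for all $\phi\in\mathcal A$. Thus $J(\alpha)\subseteq K(\alpha)$ a.e. By symmetry, $J=K$ a.e.

Parts (b)–(d) give the equivalence and the bijection. Part (a) gives the formula for the range function of $S(\mathcal A)$. ∎

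## 3. Comparison with the classical proof

| Task | Proof via [BHP] and Helson's argument | Here |
|---|---|---|
| $Z$ is onto | Preimages of simple functions, and a density theorem proved in an appendix | (1) with $J\equiv H$ |
| $V_J$ is closed | A.e. convergent subsequences | No separate step |
| $S(\mathcal A)=V_J$ | Closedness, orthogonal complements, $L^1$ Fourier uniqueness | Both sides of (1) vanish together |
| $J$ is measurable | Comparison of global and fibre projections | The countable infimum (2), and polarization |
| Projection lemma | Proved as a prerequisite | Not needed |
| $J$ is unique | From the projection lemma | The generators of $V_J$ lie in $V_K$ |

The one approximation fact we use is the density of trigonometric polynomials. The classical proof already relies on it, in the forms of completeness of the characters and Fourier uniqueness. So no stronger tool has been brought in to shorten the argument.

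**The key step uses less structure.** The proof of the Lemma never mentions an inner product or a linear functional. It works unchanged when $H$ is a separable Banach space and the exponent is any $p\in(0,\infty)$. It then gives
$$\inf_{\Phi\in[\mathcal F]}\int|G-\Phi|^p\,dm=\int d^p\,dm,$$
with the closure $[\mathcal F]$ taken in $L^p(\Omega;H)$. The orthogonality argument is not available in that generality.

**The projection lemma becomes a corollary.** Let $J$ be measurable and let $P$ be the orthogonal projection onto $V_J$. Then
$$|Zf(\alpha)-ZPf(\alpha)|\ge\operatorname{dist}(Zf(\alpha),J(\alpha))\quad\text{a.e.}$$
By (c) and (4), the squares of the two sides have the same finite integral, so equality holds a.e. Thus $ZPf(\alpha)$ is the point of $J(\alpha)$ nearest to $Zf(\alpha)$. That is, $ZPf(\alpha)=P_J(\alpha)Zf(\alpha)$ a.e.

## 4. Determining sets and closed subgroups

This section is not needed for the Theorem. It shows that the same argument proves the result of Bownik and Ross quoted in [BHP], and the second classification theorem of [BHP].

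### 4.1 The Bownik–Ross theorem

Let $(\Omega,m)$ be any $\sigma$-finite measure space with $L^2(\Omega)$ separable, and let $H$ be a separable Hilbert space. Let $D\subseteq L^\infty(\Omega)$ be *determining*: if $h\in L^1$ and $\int gh\,dm=0$ for all $g\in D$, then $h=0$. Define $[\mathcal F]$ with $D$ in place of the characters, and put
$$M_J=\{G\in\mathcal L:G(\alpha)\in J(\alpha)\text{ a.e.}\}.$$

**Proposition** ([BR, Theorem 2.4]). *The map $J\mapsto M_J$ is a bijection from measurable range functions, modulo null sets, onto the closed subspaces of $\mathcal L$ invariant under multiplication by $D$. For countable $\mathcal F$, the range function of $[\mathcal F]$ is $J_{\mathcal F}$.*

*Proof.* The span of $D$ is dense in $L^2(\rho\,dm)$ whenever $0\le\rho\in L^1(m)$. Indeed, if $u\in L^2(\rho\,dm)$ is orthogonal to $D$, then $\bar u\rho\in L^1(m)$ annihilates $D$, so $\bar u\rho=0$. Hence the Lemma holds with the same proof.

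It gives $[\mathcal F]=M_{J_{\mathcal F}}$. In particular $[\mathcal F]$ is invariant and contains $\mathcal F$. Formula (2) requires no integrability of $G$, so it applies to constants, and $J_{\mathcal F}$ is measurable as in (a).

Steps (b)–(d) now apply with $Z$ omitted. The only change is that in (c) we use the functions $w(\alpha)P_J(\alpha)e_k$, for a fixed strictly positive $w\in L^2(m)$. ∎

### 4.2 Translations by a closed subgroup

Let $\Gamma$ be any closed subgroup of a second countable locally compact abelian group $\mathcal G$. As in [BHP, §6], let $C$ be a Borel section of $\mathcal G/\Gamma$, carrying the measure $\mu$ transported from Haar measure on the quotient.

The map $(\gamma,x)\mapsto x-\gamma$ is a Borel bijection $\Gamma\times C\to\mathcal G$. A Borel bijection between standard Borel spaces has a Borel inverse [Ke, §15.A]. With Haar measures suitably normalized, this map preserves measure, by Weil's formula [HR, (28.54)]:
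$$\int_{\mathcal G}f=\int_C\int_\Gamma f(x-\gamma)\,d\gamma\,d\mu(x).$$
So it identifies $L^2(\mathcal G)$ with $L^2(\Gamma)\otimes L^2(C)$. Applying the Plancherel transform in the first factor gives a unitary map
$$Z:L^2(\mathcal G)\to L^2(\widehat\Gamma;L^2(C)),\qquad Zf(\alpha)(x)=\int_\Gamma f(x-\gamma)\overline{\alpha(\gamma)}\,d\gamma\quad(f\in L^1\cap L^2).$$
This is the Zak transform of [BHP, §6], where $\widehat\Gamma$ is identified with a section in $\widehat{\mathcal G}$.

The map $Z$ turns translation by $\gamma$ into multiplication by $X_\gamma$. The $X_\gamma$ form a determining set, because the Fourier transform is injective on $L^1(\widehat\Gamma)$. By the Proposition, the Theorem therefore holds word for word for closed subspaces of $L^2(\mathcal G)$ invariant under translation by $\Gamma$. This is [BHP, Theorem 6.7].

## References

- [BHP] D. Barbieri, E. Hernández, V. Paternostro, *The Zak transform and the structure of spaces invariant by the action of an LCA group*, J. Funct. Anal. 269 (2015); arXiv:1410.7250.
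- [BDR] C. de Boor, R. DeVore, A. Ron, *The structure of finitely generated shift-invariant spaces in $L_2(\mathbb R^d)$*, J. Funct. Anal. 119 (1994).
- [Bo] M. Bownik, *The structure of shift-invariant subspaces of $L^2(\mathbb R^n)$*, J. Funct. Anal. 177 (2000).
- [BR] M. Bownik, K. A. Ross, *The structure of translation-invariant spaces on locally compact abelian groups*, J. Fourier Anal. Appl. 21 (2015).
- [CP] C. Cabrelli, V. Paternostro, *Shift-invariant spaces on LCA groups*, J. Funct. Anal. 258 (2010); arXiv:0905.2373.
- [Di] J. Dixmier, *Von Neumann Algebras*, North-Holland, 1981.
- [He] H. Helson, *Lectures on Invariant Subspaces*, Academic Press, 1964.
- [HR] E. Hewitt, K. A. Ross, *Abstract Harmonic Analysis II*, Springer, 1970.
- [HS] M. Hasumi, T. P. Srinivasan, *Doubly invariant subspaces, II*, Pacific J. Math. 14 (1964).
- [HSWW] E. Hernández, H. Šikić, G. Weiss, E. Wilson, *Cyclic subspaces for unitary representations of LCA groups; generalized Zak transform*, Colloq. Math. 118 (2010).
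- [HU] F. Hiai, H. Umegaki, *Integrals, conditional expectations, and martingales of multivalued functions*, J. Multivariate Anal. 7 (1977).
- [Iv] J. W. Iverson, *Subspaces of $L^2(G)$ invariant under translation by an abelian subgroup*, J. Funct. Anal. 269 (2015); arXiv:1411.1014.
- [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [RW] R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.
- [Sa] S. Saliani, *Linear independence of translates implies linear independence of affine Parseval frames on LCA groups*, arXiv:1411.1252.
- [Sr] T. P. Srinivasan, *Doubly invariant subspaces*, Pacific J. Math. 14 (1964).
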